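# Necessary and Sufficient Deformation Criteria for Synchronization in Adaptive Multilayer Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The improved finite-time Lyapunov exponent (IFTLE) of Vigneshwaran and Athavan approaches the classical FTLE when a multilayer network synchronizes, and this agreement has been proposed as a stability test. We show that, for almost every node dynamics, the two exponents also approach each other in unsynchronized chaos. The information lies at the next order in the window length $T$, where we prove a converse: $T(\mathrm{IFTLE}-\mathrm{FTLE})$ tends to zero only at synchronization. We also introduce a deformation exponent that vanishes if and only if a chaotic state is synchronized and has no positive transverse exponent. Its pairwise version recovers the full cluster pattern. The results allow any number of layers and any analytic adaptation rule, under nondegeneracy assumptions stated below. For Rössler oscillators we prove the vanishing criterion without a genericity assumption and obtain the threshold of the three-layer model in closed form.

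## I. Introduction

Chaotic oscillators arranged in layers can synchronize completely, in clusters, or through a relay. The standard stability tool is the transverse Lyapunov exponent [1,2], which has been extended to clusters [3], multilayer networks [4], adaptive networks [5] and finite times [6]. It tests a synchronous solution chosen in advance. Lyapunov vectors are also known to reflect the cluster structure of a state, and have been used numerically to study clusters and chimeras [7,8].

Vigneshwaran and Athavan [9] proposed a quantifier that can be evaluated on any trajectory. Their IFTLE adds the accumulated interlayer coupling to the flow map before measuring the stretching. Their main analytical statement is that synchronization implies $\mathrm{IFTLE}\to\mathrm{FTLE}$, and they use this limit as a stability condition. Such a use needs the converse, which asks whether the tangent dynamics can look synchronized when the state is not. To our knowledge this has not been answered. Rigidity results for networks [10,11] concern the states themselves.

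We proceed in three stages. First, we find the long-time behavior of the deformation in an arbitrary ergodic state. Second, we prove that synchronization of tangent vectors forces synchronization of states, and derive necessary and sufficient criteria (Theorem 1) and a finite-window converse (Theorem 2). This stage uses the transversality method of generic observability and embedding theory [10,12–14]. Third, we treat the Rössler network of Ref. [9] directly (Theorem 3).

Section II describes the model and Section III the framework. Section IV contains the stability analysis, and Section V the Rössler network. Sections VI–VIII discuss the results. The longer proofs are in the appendices.

## II. Model

### A. Network Architecture

There are $n$ oscillators with states $X_j\in\mathbb R^d$. We partition them into *groups*, not all singletons, within which synchronization is to be tested. Three choices are of interest.

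- *Interlayer test.* Each group is a column, made of the replicas of one node in all layers.
- *Complete test.* All oscillators form one group.
- *Pair test.* One group is $\{j,k\}$ and the others are singletons.

Let $\Sigma$ be the subspace of vectors $X=(X_1,\dots,X_n)$ that are constant on each group. A trajectory is *synchronized* if $X(t)\in\Sigma$ for all $t$. Its *clusters* are the classes of the relation $X_j(t)\equiv X_k(t)$. Groups are chosen by the observer, while clusters belong to the trajectory.

### B. Network Equations

With adaptive variables $w\in\mathbb R^p$ and $Z=(X,w)$, the dynamics is

$$
\dot X_j=F(X_j)-\sum_k\mathcal L_{jk}(w)\,E X_k,\qquad \dot w=g(X,w). \tag{1}
$$

The functions $F$, $\mathcal L$ and $g$ are real analytic, $\mathcal L$ has zero row sums, and $E\neq0$ is a $d\times d$ matrix. Solutions are analytic in time. Hence an analytic function of a solution either vanishes identically or has isolated zeros.

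### C. Adaptive Coupling

We call the adaptation *driven* if $g$ does not depend on $X$. The model of Ref. [9] is driven and has $E=I$. It has three layers of $N$ oscillators, coupled all-to-all within each layer with weight $\sigma_{\rm intra}>0$. In each column, the link from layer $m$ to an adjacent layer $\ell$ has weight $\kappa\sigma_{\ell m}(\theta^{(m)}-\theta^{(\ell)})\omega^{(\ell m)}$, where

$$
\begin{aligned}
\dot\omega^{(\ell m)}&=-\varepsilon\left[\sin(\theta^{(\ell)}-\theta^{(m)}+\gamma)+\omega^{(\ell m)}\right],\\
\dot\theta^{(\ell)}&=\Omega_0+\frac1{|\mathcal N_\ell|}\sum_{m\in\mathcal N_\ell}\sigma_{\ell m}\omega^{(\ell m)}\sin(\theta^{(m)}-\theta^{(\ell)}+\delta).
\end{aligned}\tag{2}
$$

Here $\mathcal N_\ell$ is the set of layers adjacent to $\ell$. The vector $w$ collects the real-valued phase differences and the $\omega^{(\ell m)}$.

## III. Deformation Framework

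### A. Deformation Field

Let $\mathcal K(w)$ be an analytic $n\times n$ matrix that annihilates all group-constant vectors, and set

$$
D(Z)=-(\mathcal K(w)\otimes E)X. \tag{3}
$$

For the interlayer test, $\mathcal K$ is the interlayer part of $\mathcal L$, and $D$ is the field of Ref. [9]. For the complete test one may take $\mathcal K=\mathcal L$. For the pair test, $\mathcal K$ is the Laplacian of the single edge $\{j,k\}$, which need not be a link.

In Sections III, IV and VI, trajectories are assumed to satisfy the following conditions.

- **(H1)** No oscillator is constant in time.
- **(H2)** At some time, $\ker\mathcal K(w)$ contains only group-constant vectors.
- **(H3)** Links between different groups have weights $-\mathcal L_{jk}\ge0$. Those not identically zero make the graph of groups strongly connected.

For the interlayer test in the three-layer model, (H3) always holds. Condition (H2) holds if no link leaving the relay layer vanishes identically. The interlayer weights may have either sign.

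### B. Rescaled Gap and Deformation Exponent

Let $J_T$ be the Jacobian of the time-$T$ flow of Eq. (1). In the driven case we differentiate with respect to $X$ only, as in Ref. [9]. Otherwise we differentiate with respect to $Z$ and give $D$ a zero $w$-component. Write $B$ for the Jacobian of $D$, and

$$
G_T=\int_0^TB(Z_t)J_t\,dt,\qquad H_T=J_T+G_T. \tag{4}
$$

In the Euclidean operator norm, $\mathrm{FTLE}=T^{-1}\ln\|J_T\|$ and $\mathrm{IFTLE}=T^{-1}\ln\|H_T\|$ [9]. From the same matrices we form the *rescaled gap* and the *deformation exponent*,

$$
\Delta_T=T(\mathrm{IFTLE}-\mathrm{FTLE}),\qquad
\chi_T=\frac1T\ln\Big(1+\max_{0\le t\le T}\|G_t\|\Big). \tag{5}
$$

A *state* is an ergodic invariant probability measure $\mu$ with compact support. Oseledets' theorem [15] gives exponents $\lambda_1>\lambda_2>\cdots$ and an invariant splitting into spaces $\mathcal O_m(Z)$. For almost every $Z$,

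$$
|J_tu|=e^{\lambda_mt+o(|t|)}|u|\qquad(t\to\pm\infty),
$$

uniformly in $u\in\mathcal O_m(Z)$. We call $\lambda_1$ *simple* if $\dim\mathcal O_1=1$. The state is *chaotic* if $\lambda_1>0$ and the $X$-component of $\mathcal O_1$ is not almost surely zero. The second requirement is automatic in the driven case.

### C. Fundamental Properties

#### Property 1: Limit of the deformation exponent

*For every $F$ and every state, $\chi_T$ converges almost surely to*

$$
\chi=\max\big(\{0\}\cup\{\lambda_m:\ B\mathcal O_m\neq0\text{ with positive probability}\}\big). \tag{6}
$$

*Proof.* If $B\mathcal O_m=0$ almost surely, then $G_t$ vanishes on $\mathcal O_m$. On any other $\mathcal O_m$ it grows at rate at most $\max(0,\lambda_m)$, because $B$ is bounded. Hence $\limsup\chi_T\le\chi$. Since $\chi_T\ge0$, this settles the case $\chi=0$.

Let $\chi=\lambda_m>0$. Since $G_s/s\to B$ as $s\to0$, there are $s,c_0>0$ and a set $S$ of positive measure on which $\|G_s|_{\mathcal O_m}\|\ge c_0$. Fix $\epsilon\in(0,1)$. By the ergodic theorem, for all large $T$ the trajectory visits $S$ at some time $t\in[(1-\epsilon)T,\,T-s]$. The identity

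$$
G_{t+s}(Z)-G_t(Z)=G_s(Z_t)J_t(Z)
$$

then gives $2\max_{t'\le T}\|G_{t'}\|\ge c_0e^{\lambda_mt+o(t)}$. Thus $\liminf\chi_T\ge(1-\epsilon)\lambda_m$. ∎

#### Property 2: Asymptotic form of the gap

*Let $\lambda_1>0$ be simple, with $F$ arbitrary. Let $u(t)\in\mathcal O_1(Z_t)$ be a nonzero solution of the variational equation, and define*

$$
W(t)=\int_{-\infty}^tB(Z_s)u(s)\,ds,\qquad \rho(Z_t)=\frac{|u(t)+W(t)|}{|u(t)|}. \tag{7}
$$

*Then almost surely, for every $r<\lambda_1-\max(\lambda_2,0)$,*

$$
e^{\Delta_T}=\rho(Z_T)+O(e^{-rT}). \tag{8}
$$

*Proof.* The integral converges because $\lambda_1>0$. The ratio does not depend on the normalization of $u$, so it is a function of $Z_t$.

Write the projection onto $\mathcal O_1(Z_0)$ along the other spaces as $u(0)l^\top$. For any $\beta>\max(\lambda_2,0)$,

$$
J_T=u(T)l^\top+O(e^{\beta T}),\qquad G_T=W(T)l^\top+O(e^{\beta T}).
$$

Now divide $\|H_T\|$ by $\|J_T\|$, using $|u(T)|=e^{\lambda_1T+o(T)}$ and $\rho(Z_T)\le e^{o(T)}$. ∎

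#### Property 3: Rigidity of tangent identities

Fix $\mathcal L,\mathcal K,g,E$ and any analytic $F_0$. We say that a statement holds for *typical* $F$ if it holds for $F=F_0+P$, for Lebesgue almost every polynomial vector field $P$ of degree at most $K$, whenever $K$ is large enough. All nodes receive the same $P$. The exceptional set is independent of the trajectory and of the state.

Consider Eq. (1) together with a solution $U$ of its variational equation and a solution of $\dot W=BU$. Both may be vectors or matrices of a fixed size. For a cluster $C$ and a $d\times d$ matrix $A$, let $A_C$ act as $A$ on each node of $C$ and as zero on all other coordinates.

*Let $\varphi(Z,U,W)$ be analytic on an open set and independent of $P$. For typical $F$, if $\varphi$ vanishes along a solution on a time interval, then on that interval*

$$
\partial_U\varphi\,[A_CU]=0\qquad\text{for every cluster } C \text{ and every } A. \tag{9}
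$$

In words, an identity satisfied by the tangent dynamics must survive an infinitesimal linear deformation of each cluster separately. The proof is in Appendix A. We use the property for finitely many functions $\varphi$, so one exceptional set serves throughout.

## IV. Analytical Stability Analysis

### A. Synchronization Manifold

For a synchronized state, let $\lambda_\perp$ be the largest $\lambda_m$ for which the $X$-component of $\mathcal O_m$ is not almost surely contained in $\Sigma$. This is the growth rate of infinitesimal synchronization errors, that is, the usual transverse exponent.

A state is *cluster-stable* if every Lyapunov vector with a positive exponent is constant on each cluster. This says that the clusters of the state have no exponential splitting instability. It holds trivially when all clusters are singletons.

### B. Error Dynamics

**Proposition.** *For typical $F$, let $u$ solve the variational equation with $Bu\equiv0$.*

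*(i) On each group, either $u\equiv0$, or the group lies in one cluster and $u$ is constant on it.*

*(ii) Suppose that the $X$-component of $u$ is not identically zero. If there is only one group, or if $u$ is constant on each cluster, then the trajectory is synchronized.*

*Proof.* (i) We have $(Bu)_j=-\sum_k\mathcal K_{jk}Eu_k$, plus a term that involves only the $w$-component of $u$. Property 3 gives $EA\sum_{k\in C}\mathcal K_{jk}u_k=0$ for every $A$. Since $E\ne0$,

$$
\sum_{k\in C}\mathcal K_{jk}u_k=0\qquad\text{for all } j \text{ and } C.
$$

By (H2) and analyticity, $I_Cu$ is constant on each group. Suppose $u_k\not\equiv0$ for a node $k$ in a group $V$, and let $C$ be the cluster of $k$. Since $I_Cu$ vanishes outside $C$, we obtain $V\subset C$, and $u$ is constant on $V$.

(ii) With one group, (i) suffices. Otherwise we must show that $u$ vanishes identically on no group. Suppose it does on some group. By (H3) and (i), there is a link from a node $k$ with $u_k\not\equiv0$ to a node $j$ in a group $V$ on which $u\equiv0$.

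The variational equation at $j$ then says that the linearized coupling term vanishes identically. Apply Property 3 to this term, with the cluster $C$ of $k$. Since $u$ is constant on $C$,

$$
u_k\sum_{k'\in C}\mathcal L_{jk'}\equiv0.
$$

The cluster $C$ is disjoint from $V$, so by (H3) every summand is nonpositive. One of them is not identically zero, which is a contradiction. ∎

### C. Necessary and Sufficient Stability Condition

**Theorem 1.** *Let $F$ be typical and let $\mu$ be a chaotic state. If there are several groups and $\mu$ is not synchronized, assume that $\mu$ is cluster-stable.*

*(a) The deformation exponent is*

$$
\chi=\begin{cases}\lambda_1&\text{if }\mu\text{ is not synchronized},\\[2pt] \max(0,\lambda_\perp)&\text{if }\mu\text{ is synchronized}.\end{cases}\tag{10}
$$

*Hence $\chi=0$ if and only if $\mu$ is synchronized and $\lambda_\perp\le0$.*

*(b) If $\lambda_1$ is simple, then $\mathrm{IFTLE}-\mathrm{FTLE}\to0$ in probability, whether or not $\mu$ is synchronized.*

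*(c) If $\lambda_1$ is simple, then $\Delta_T\to0$ in probability if and only if $\mu$ is synchronized and $\lambda_\perp<\lambda_1$. In that case the convergence is almost sure and exponentially fast. Otherwise $\Delta_T$ converges in distribution to a random variable that is almost surely finite and nonzero.*

*Proof.* (a) If $B\mathcal O_1=0$ almost surely, then $Bu\equiv0$ for every leading Lyapunov vector along almost every trajectory. For an unsynchronized state this contradicts part (ii) of the Proposition. Hence $\chi=\lambda_1$ by Eq. (6).

In a synchronized state, $(\mathcal K(w')\otimes E)X=0$ for every $w'$. Therefore $B$ annihilates every vector whose $X$-component lies in $\Sigma$. Conversely, by part (i), $Bu\equiv0$ forces the $X$-component of $u$ into $\Sigma$. Equation (6) now gives $\chi=\max(0,\lambda_\perp)$.

(b) Suppose $\rho=0$ with positive probability. By ergodicity and analyticity, $u+W\equiv0$ along almost every trajectory. Property 3, applied to the components of $u+W$, gives $A_Cu=0$ for all $A$ and $C$. So the $X$-component of $u$ vanishes, which is impossible in a chaotic state.

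Thus $\rho>0$ almost surely. Since $\rho(Z_T)$ is stationary, Eq. (8) shows that $\Delta_T$ converges in distribution to the finite random variable $\ln\rho$. Hence $\Delta_T/T\to0$ in probability.

(c) If $\mu$ is synchronized and $\lambda_\perp<\lambda_1$, then $Bu\equiv0$ and $\rho=1$. Equation (8) gives exponential convergence.

Conversely, suppose $\rho=1$ with positive probability. Then along almost every trajectory

$$
\varphi=2\langle u,W\rangle+|W|^2\equiv0.
$$

Apply Eq. (9) with $A=I$ and sum over the clusters. Since $W$ has no $w$-component, this gives $\langle u,W\rangle\equiv0$. It follows that $W\equiv0$ and $Bu=\dot W\equiv0$. By the Proposition, $\mu$ is synchronized and the $X$-component of $u$ lies in $\Sigma$, so $\lambda_\perp<\lambda_1$. In all other cases, therefore, $\ln\rho\neq0$ almost surely. ∎

There is also a converse for finite windows. It applies to individual trajectories and needs no invariant measure.

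**Theorem 2.** *Let the adaptation be driven, with $E=I$, $d\ge2$ and $F$ typical. Suppose that along one trajectory $\mathrm{IFTLE}=\mathrm{FTLE}$ for all $T$ in an open interval. Suppose that at some $T_*$ in this interval the largest singular value of $J_{T_*}$ is simple, with right singular vector $v$. Then every group on which $J_{T_*}v$ is nonzero lies in one cluster. In the complete test, the trajectory is therefore completely synchronized.*

The proof is in Appendix B.

## V. Analytical Validation

### A. Network Dynamics

A particular vector field could be exceptional in Theorem 1. We therefore treat separately the Rössler field

$$
F(x,y,z)=\big(-y-z,\ x+ay,\ b+z(x-c)\big),\qquad a,b,c>0. \tag{11}
$$

**Theorem 3.** *Consider any network of Rössler oscillators with $E=I$ and constant weights. Use the complete test, with a constant $\mathcal K$ satisfying (H2). A state of positive Kolmogorov–Sinai entropy has $\chi=0$ if and only if it is completely synchronized and $\lambda_\perp\le0$.*

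The proof is in Appendix C. States of positive entropy exist at the values $a=b=0.2$, $c=5.7$ used in Ref. [9], by Zgliczyński's theorem [16].

### B. Phase Locking and Synchronization Threshold

Take $\delta=0$, $\sigma_{12}=\sigma_{23}=\sigma>0$, $\kappa,\varepsilon>0$ and $0<\gamma<\pi/2$. For $k=1,3$, put $\phi_k=\theta^{(k)}-\theta^{(2)}$. Equation (2) gives

$$
\dot\phi_k=-\sigma\omega^{(k2)}\sin\phi_k-\frac\sigma2\sum_{m=1,3}\omega^{(2m)}\sin\phi_m .
$$

The in-phase equilibrium has all $\omega=-\sin\gamma$. It is unstable, with eigenvalues $\sigma\sin\gamma$ and $2\sigma\sin\gamma$. There is also a quadrature equilibrium,

$$
\phi_k=\frac\pi2,\qquad \omega^{(k2)}=-\cos\gamma,\qquad \omega^{(2k)}=\cos\gamma .
$$

Marking deviations from it by tildes, we find

$$
\dot{\tilde\phi}_k=-\sigma\tilde\omega^{(k2)}-\tfrac\sigma2\big(\tilde\omega^{(21)}+\tilde\omega^{(23)}\big),\qquad
\dot{\tilde\omega}=\varepsilon\big(\tilde\phi_k\sin\gamma-\tilde\omega\big),
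$$

where the second equation holds for both $\tilde\omega^{(k2)}$ and $\tilde\omega^{(2k)}$. The characteristic polynomial is

$$
(s+\varepsilon)^2(s^2+\varepsilon s+\varepsilon\sigma\sin\gamma)(s^2+\varepsilon s+2\varepsilon\sigma\sin\gamma),
$$

so this equilibrium is stable. When every column is locked there, all interlayer weights equal

$$
\nu=\frac\pi2\,\kappa\sigma\cos\gamma. \tag{12}
$$

Now consider a completely synchronized chaotic state. Let $Y_t$ be the Jacobian of the single-oscillator flow, with largest exponent $\lambda>0$. The interlayer and intralayer Laplacians are symmetric and commute. Their eigenvalues are $\alpha\in\{0,\nu,3\nu\}$ and $\beta\in\{0,N\sigma_{\rm intra}\}$. The usual mode decomposition [1,2] gives the orthogonal blocks

$$
J_T=e^{-(\alpha+\beta)T}Y_T,\qquad G_T=-\alpha\int_0^Te^{-(\alpha+\beta)t}Y_t\,dt. \tag{13}
$$

In particular, $G_T$ does not vanish on the synchronization manifold, although $D$ does. This corrects a step in Ref. [9]. Property 1 yields

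$$
\chi=\max\Big(0,\ \lambda-\frac\pi2\kappa\sigma\cos\gamma\Big),\qquad
\sigma_c=\frac{2\lambda}{\pi\kappa\cos\gamma}. \tag{14}
$$

With $\kappa=0.5$, $\gamma=1$ and the published value $\lambda\approx0.071$ [17], the threshold is $\sigma_c\approx0.17$. The value $\sigma=0.4$ of Ref. [9] lies on the stable side.

Every block with $\alpha+\beta>0$ grows more slowly than the uniform block $Y_T$. Hence $\mathrm{IFTLE}=\mathrm{FTLE}$ *exactly* for all large $T$, even in the unstable range $0<\sigma<\sigma_c$. Agreement of the two exponents misses this instability, while $\chi$ gives its rate.

Theorem 3 also applies to the interlayer test at the values $N=100$ and $\sigma_{\rm intra}=0.6$ of Ref. [9], with all columns locked. In the convex region $x\le30$, $|z|\le60$, the symmetric part of $F'$ has no eigenvalue above $24.3+30.5<60=N\sigma_{\rm intra}$. Finite and infinitesimal differences between columns therefore contract there. For any state supported in this region, all columns coincide, and so do their components in every unstable Lyapunov vector. The interlayer and complete tests then give $\chi=0$ for the same states.

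## VI. Results and Discussion

### A. Classification of Dynamical States

Suppose that the weights are nonnegative and the network is strongly connected. Let $\chi_{jk}$ be the exponent of the pair test. For typical $F$ and every cluster-stable chaotic state, Theorem 1 gives

$$
\chi_{jk}=\begin{cases}0&\text{if } X_j\equiv X_k,\\ \lambda_1&\text{otherwise}.\end{cases}\tag{15}
$$

No intermediate value occurs. This gives the classification in Table I, which needs none of the empirical cutoffs used in Ref. [9].

**Table I.** Classification by the deformation exponent. Coherence here means exact synchronization.

| State | Pairs with $\chi_{jk}=0$ |
|---|---|
| Incoherent | None |
| Chimera | Those in a coherent cluster that coexists with isolated oscillators |
| Partial synchronization | Those within each of several clusters |
| Complete synchronization | All |

### B. Averages over Observation Windows

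In practice one follows a bounded trajectory whose time averages converge to $\mu$, and averages over the starting time of the window. For fixed $T$, the functions $\chi_T$ and $\min(1,|\Delta_T|)$ are continuous, so their window averages converge to their $\mu$-integrals. Both are bounded uniformly for $T\ge1$. Under the hypotheses of Theorem 1, with $\lambda_1$ simple for the gap, these integrals tend to $\chi$ and $\int\min(1,|\ln\rho|)\,d\mu$ as $T\to\infty$. The criteria thus apply throughout the basin of the state, provided the window average is taken first.

## VII. Physical Interpretation

The matrix $G_T$ measures how the accumulated coupling force responds to a change in the initial condition. In stable synchronized chaos, growing perturbations displace the oscillators of a group together, and the coupling does not feel them. In unsynchronized chaos, the oscillators occupy different parts of phase space and stretch a common perturbation differently. The coupling then feels the perturbation at the full rate $\lambda_1$.

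In neither case does $G_T$ grow at a higher exponential rate than $J_T$. This is why adding the two matrices leaves the leading exponent unchanged, and why $G_T$ should be measured separately.

## VIII. Conclusion

We have replaced the one-way convergence property of the IFTLE by necessary and sufficient conditions. The rescaled gap detects synchronization. The deformation exponent also detects transverse instability and resolves clusters.

The results have three limitations. They concern exact synchronization without noise. Stability refers to the transverse exponent of the given state, so $\chi=0$ includes the marginal case and does not exclude bubbling [18]. For the unperturbed Rössler field we have proved the vanishing criterion for $\chi$, but the value $\chi=\lambda_1$ and the converses for the gap are proved only for typical perturbations of it.

## Data Availability

This work is analytical, and no data were generated.

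## Appendix A: Proof of Property 3

Write $\mathbf s=(Z,U,W)$ and let $q$ be its dimension. Let $\mathcal P$ be the space of polynomial vector fields of degree at most $K$, with $K\ge n(q+2)$. By Hermite interpolation, an element of $\mathcal P$ can have arbitrary derivatives up to order $q+1$ at $n$ distinct points.

Let $\varphi_r(\mathbf s,P)$ be the $r$th time derivative of $\varphi$ along the flow. For $r\ge1$,

$$
\varphi_r=\partial_U\varphi\,[\mathcal M_rU]+R_r. \tag{A1}
$$

Here $\mathcal M_r$ acts on node $j$ as $F^{(r)}(X_j)[\dot X_j,\dots,\dot X_j,\,\cdot\,]$ and as zero on $w$. The remainder $R_r$ involves only derivatives of $F$ of order below $r$, evaluated at the points $X_j$. For $r=1$ this follows from the variational equation. On differentiating again, a derivative of order $r+1$ arises only from the factor $F^{(r)}(X_j)$. This proves Eq. (A1) by induction.

Suppose Property 3 fails for some $P$, solution, cluster $C$ and matrix $A$. By analyticity and (H1), we can choose a time at which

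- $\partial_U\varphi[A_CU]\neq0$,
- different clusters have different positions, and
- the common velocity $v$ of the nodes of $C$ is nonzero.

At this point the map $\Phi=(\varphi_1,\dots,\varphi_{q+1})$ vanishes. We show that its derivative with respect to $P$ is onto.

Choose a linear form $l$ with $l(v)=1$. For $1\le r\le q+1$, define

$$
h_r(y)=\frac{l(y)^{r-1}}{(r-1)!}\,A\big(y-l(y)v\big)+\frac{l(y)^r}{r!}\,Av .
$$

This polynomial is homogeneous of degree $r$ and satisfies $h_r'(tv)=t^{r-1}A/(r-1)!$. Hence $h_r^{(r)}[v,\dots,v,\cdot\,]=A$.

Choose $P_r\in\mathcal P$ that agrees to order $q+1$ with $h_r(x-X_C)$ at the position $X_C$ of $C$, and with zero at the other clusters. Adding $\tau P_r$ to $P$ leaves $\varphi_1,\dots,\varphi_{r-1}$ unchanged. By Eq. (A1), it changes $\varphi_r$ by $\tau\,\partial_U\varphi[A_CU]$. The derivatives of $\Phi$ in the directions $P_1,\dots,P_{q+1}$ thus form a triangular matrix with nonzero diagonal.

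Every exceptional $P$ therefore lies in the projection to $\mathcal P$ of the set

$$
\{(\mathbf s,P):\ \Phi=0\text{ and }\Phi'\text{ is onto}\}.
$$

This set is a manifold of dimension $q+\dim\mathcal P-(q+1)<\dim\mathcal P$. Its projection has Lebesgue measure zero. ∎

## Appendix B: Proof of Theorem 2

Fix a group $V$ on which $J_{T_*}v\ne0$. Shrink the interval so that the top singular value of $J$ stays simple and $Jv$ stays nonzero on $V$. Then pass to a subinterval on which the top eigenvalue of $H^\top H$ has constant multiplicity $r$.

Let $Q(J)=vv^\top$ with $|v|=1$. This function is analytic, and it is unchanged if $J$ is rescaled or multiplied on the left by an orthogonal matrix. We use Property 3 with $U=J$ and $W=G$. Summing Eq. (9) over clusters with $A=I$ shows that an identity may be differentiated under a rescaling of $J$ at fixed $G$.

*Step 1: $GQ=0$.* Let $\varphi$ be the mean of the $r$ largest eigenvalues of $H^\top H$, minus $\|J\|^2$. It is analytic near the solution and vanishes along it. Rescaling $J$ gives

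$$
\frac1r\sum_{i=1}^r\langle Hv_i,Jv_i\rangle=\|J\|^2,
$$

where the $v_i$ are orthonormal top eigenvectors of $H^\top H$. We have $|Hv_i|=\|J\|\ge|Jv_i|$. Equality in the Cauchy–Schwarz inequality forces $Hv_i=Jv_i$ and $v_i=\pm v$. Hence $GQ\equiv0$.

*Step 2: $BJQ=0$.* Property 3 applied to $GQ$ gives $G\,Q'[A_CJ]=0$ for all $A$ and $C$. The variational equation is

$$
\dot J=\sum_C\big(F'(X_C)\big)_CJ-(\mathcal L\otimes I)J .
$$

The time derivative of $GQ\equiv0$ therefore reduces to

$$
BJQ-G\,Q'[(\mathcal L\otimes I)J]\equiv0 .
$$

This expression does not involve $P$, so Property 3 applies to it. Its two terms are homogeneous in $J$ of degrees one and zero. Rescaling gives $BJQ\equiv0$.

*Step 3: synchronization.* Apply Property 3 to $BJQ$ with $A$ skew-symmetric. Orthogonal invariance gives $Q'[A_CJ]=0$, so $BA_CJv=0$. For $d\ge2$, only the zero vector is annihilated by all skew-symmetric matrices. Hence $(\mathcal K\otimes I)I_CJv=0$ for every cluster $C$. As in part (i) of the Proposition, $V$ lies in one cluster. ∎

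## Appendix C: Proof of Theorem 3

Here $\ker B=\Sigma$. By Property 1, whose proof does not use (H1)–(H3), $\chi=0$ if and only if the unstable space $\mathcal O^u=\bigoplus_{\lambda_m>0}\mathcal O_m$ lies in $\Sigma$ almost surely. For a synchronized state this means $\lambda_\perp\le0$. It remains to exclude an unsynchronized state of positive entropy with $\mathcal O^u\subset\Sigma$.

We use three known facts.

1. Almost every point has an unstable manifold, tangent to $\mathcal O^u$ at each of its Oseledets-regular points [19]. For an analytic flow this manifold is real analytic. Indeed, it is the real locus of the unstable manifold of the complexified flow, whose tangent spaces are defined by backward contraction and hence are complex subspaces.
2. If the entropy is positive, the conditional measures on unstable manifolds have no atoms [20].
3. Every non-isolated point of a real analytic set is the endpoint of a nonconstant analytic arc in that set [21].

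Let $\Lambda$ be an invariant set of full measure, consisting of regular points with unsynchronized trajectories and $\mathcal O^u\subset\Sigma$. By facts 1 and 2, some analytic piece $\mathcal W$ of an unstable manifold contains uncountably many points of $\Lambda$. The condition

$$
J_t(X)\,T_X\mathcal W\subset\Sigma\qquad\text{for }0\le t\le1
$$

defines an analytic subset of $\mathcal W$ that contains $\Lambda\cap\mathcal W$. By fact 3, this subset contains a nonconstant arc $X(\tau)$ with $X(0)\in\Lambda$.

Integrating along the arc shows that the solutions starting at $X(\tau)$ and $X(0)$ differ by the same vector $(\xi,\eta,\zeta)(\tau,t)$ at every node. The coupling terms cancel in this difference. With $(x_j,y_j,z_j)$ denoting the solution starting at $X(0)$, we obtain for every $j$

$$
\dot\xi=-\eta-\zeta,\qquad \dot\eta=\xi+a\eta,\qquad \dot\zeta=z_j\xi+(x_j-c)\zeta+\xi\zeta. \tag{C1}
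$$

If all $x_j$ agreed and all $z_j$ agreed identically, the $x$-equations would force all $y_j$ to agree. So some pair of nodes has $(e_x,e_z)=(x_j-x_k,\ z_j-z_k)\not\equiv0$. Subtracting their equations in (C1) gives

$$
e_z\xi+e_x\zeta=0. \tag{C2}
$$

In the first two cases below, fix $\tau$ with $(\xi,\eta,\zeta)\not\equiv0$.

*Case 1: $e_x\equiv0$.* Then $\xi\equiv0$ and $\eta=-\zeta\not\equiv0$. Comparing the last two equations of (C1) gives $x_j\equiv a+c$ for all $j$. The $x$-equations then give $y_j+z_j\equiv0$. But the $y$- and $z$-equations give $\dot y_j+\dot z_j=a+b+c>0$, a contradiction.

*Case 2: $e_z\equiv0$.* Then $\zeta\equiv0$ and $\xi\not\equiv0$. The last equation of (C1) gives $z_j\equiv0$ for all $j$, which is impossible because $b>0$.

*Case 3: neither vanishes identically.* On some time interval, $h=e_z/e_x$ is finite and nonzero, and $\zeta=-h\xi$. Then $(\xi,\eta)$ solves a planar linear system that does not depend on $\tau$. Hence

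$$
\xi=s_1(\tau)\xi_1(t)+s_2(\tau)\xi_2(t),
$$

where $\xi_1,\xi_2$ come from a fundamental pair of solutions. They are linearly independent, since $\xi\equiv0$ would imply $\eta\equiv0$.

For each $t$, the last equation of (C1) now states that $(s_1\xi_1(t)+s_2\xi_2(t))^2$ equals a linear form in $(s_1,s_2)$. Choose three times with different ratios $\xi_1:\xi_2$. The corresponding squares span all quadratic forms in $(s_1,s_2)$. There are therefore linear forms $l_1,l_2$, independent of $\tau$, with

$$
s_1^2=l_1(s_1,s_2),\qquad s_2^2=l_2(s_1,s_2).
$$

These conics have no common point at infinity, so they meet in at most four points. By continuity, $(s_1,s_2)$ keeps its value $(0,0)$ at $\tau=0$. The arc is then constant, a contradiction. ∎
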